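\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\sign}{\operatorname{sign}}

\begin{document}

\title[Weighted degree and the real Jacobian conjecture]{On polynomial submersions of low weighted degree and the real Jacobian conjecture in $\R^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 14R15; Secondary: 14P25, 57R30.}
\keywords{Real Jacobian conjecture, weighted degree, Newton polygon, half-Reeb components}

\begin{abstract}
Let $F=(p,q):\R^2\to\R^2$ be a polynomial map whose Jacobian determinant has no zeros, and give the variables arbitrary positive weights $a$ and $b$. We prove that $F$ is injective if the weighted degree of $p$ is less than $\min\{4a+3b,3a+4b\}$. The bound is optimal for every pair of weights, and the case $a=b$ is the known sharp result for $\deg p\leq 6$. It follows that a downward closed Newton polygon forces injectivity exactly when it contains neither $(4,3)$ nor $(3,4)$. We also prove, with no bound on the degree, that if $F$ is not injective then the leading form of $p$ has a real linear factor of multiplicity at least three, or has odd degree and at least three double real linear factors.
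\end{abstract}

\maketitle

\section{Introduction}

Let $F=(p,q):\R^2\to\R^2$ be a polynomial map with $\det DF\neq0$ at every point. We then call $q$ a \emph{Jacobian mate} of $p$. The \emph{real Jacobian conjecture} predicted that such a map is injective. Pinchuk \cite{Pi} refuted it in 1994 with an example in which $p$ has degree $10$. This left the problem of deciding how small $p$ must be for injectivity to hold whatever $q$ is.

Gwo\'zdziewicz \cite{G1} obtained injectivity when both components have degree at most $3$, and Braun and dos Santos Filho \cite{BS} removed the condition on $q$. Braun and Or\'efice-Okamoto \cite{BO} reached $\deg p\leq4$ by classifying the quartic submersions with a disconnected level set. Degree $5$ was settled in \cite{BFO}. Recently Braun, Fernandes, Gwo\'zdziewicz and Or\'efice-Okamoto \cite{BFGO} settled degree $6$, and showed that
\begin{equation}\label{p7}
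x+y+3xy+3x^2y+2x^2y^2+3x^3y^2+x^4y^3
\end{equation}
has a Jacobian mate with which it forms a non-injective map (see \cite[Section 6]{BFGO}, and the last remark of \cite{Ko} for the formula).

So the bound on the total degree cannot be raised. There are, however, positive results beyond it. Braun, Fernandes and Meza-Sarmiento proved injectivity when $p$ has degree at most $2$ in one variable (see \cite[Subsection 1.4]{BFGO}). Kowalczyk \cite{Ko} proved it when $p$ has degree $7$ and its leading homogeneous form $p_+$ is divisible by $x^6$. This leads one to ask exactly which Newton polygons force injectivity. We answer this question for downward closed polygons by finding the optimal bound for every weighted degree.

\begin{definition}
For real numbers $a,b>0$, let $\deg_{a,b}p$ be the maximum of $ai+bj$ over the monomials $x^iy^j$ of $p$. A subset of $[0,\infty)^2$ is \emph{downward closed} if, together with each point $(i,j)$, it contains $[0,i]\times[0,j]$.
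\end{definition}

\begin{theorem}\label{main}
Let $F=(p,q):\R^2\to\R^2$ be a polynomial map whose Jacobian determinant has no zeros. If
$$
\deg_{a,b}p<\min\{4a+3b,\ 3a+4b\}
$$
for some $a,b>0$, then $F$ is injective.
\end{theorem}

Every monomial of \eqref{p7} divides $x^4y^3$. Hence, for every $a$ and $b$, equality is attained by a non-injective map: that of \cite{BFGO}, with the variables exchanged if $a>b$. In terms of polygons the result reads as follows.

\begin{corollary}\label{polygon}
Let $\Delta$ be a downward closed convex lattice polygon. The real Jacobian conjecture holds for all maps $(p,q)$ such that the exponents of $p$ lie in $\Delta$ if and only if $\Delta$ contains neither $(4,3)$ nor $(3,4)$.
\end{corollary}

Theorem \ref{main} contains all the positive results quoted above. For $a=b$ it is the bound $\deg p\leq6$. For $b/a$ slightly larger than $1$ it covers the polynomials of degree $7$ with $x^5\mid p_+$. For large $b/a$ it covers every
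$$
p=p_3(x)y^3+p_2(x)y^2+p_1(x)y+p_0(x),\qquad \deg p_3\leq3,
$$
with $p_0,p_1,p_2$ arbitrary.

The method also gives a result with no bound on the degree. It is known that $p_+$ has a multiple real linear factor when $F$ is not injective (see \cite{CGM} and \cite[Subsection 1.2]{BFGO}). We strengthen this.

\begin{theorem}\label{leading}
Let $F=(p,q):\R^2\to\R^2$ be a non-injective polynomial map whose Jacobian determinant has no zeros. Then at least one of the following holds.
\begin{enumerate}
\item The form $p_+$ is divisible by the cube of a real linear form.
\item The degree of $p$ is odd, and $p_+$ is divisible by the squares of three pairwise non-proportional real linear forms.
\end{enumerate}
\end{theorem}

Thus in the critical degree $7$, either the highest multiplicity of a real linear factor of $p_+$ is $3$ or $4$, or the multiplicities are $2,2,2,1$. We do not know whether the second alternative of Theorem \ref{leading} can be omitted.

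As in the earlier works, the starting point is that $q$ is strictly monotone on each connected component of a level set of $p$, so that $F$ is injective if these level sets are connected. We do not list normal forms or polygons, and we use none of the earlier degree bounds. Instead we group the ends of the level curves into finitely many clusters, and study how disjoint curves in the plane can join these clusters.

Section \ref{sec:levels} introduces the clusters, which are a real version of the Newton--Puiseux description of the horizontal curves of a polynomial (see, for instance, \cite{Ch}). We count them with an Euler integral, an idea taken from \cite{BFGO} and going back to \cite{Se}. Section \ref{sec:reeb} collects the restrictions that a Jacobian mate imposes on half-Reeb components; these are adapted from \cite{BS,G2,BFO}. Section \ref{sec:quadratic} contains the planar argument. It goes beyond the case of one pair of quadratic clusters, which corresponds to \cite[Lemma 4.3]{BFGO}. Theorem \ref{leading} is proved in Section \ref{sec:leading}, and Theorem \ref{main} and its corollary in Section \ref{sec:main}. For completeness, the Appendix gives a short proof of the known case $\deg_yp\leq2$.

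\section{Level sets at infinity}\label{sec:levels}

In this section $p:\R^2\to\R$ is a polynomial submersion. A \emph{leaf} is a connected component of a level set of $p$. A compact leaf would enclose a critical point, so each leaf is a properly embedded line. The germs of its two ends are called \emph{half-branches}.

Let $\K$ be the algebraically closed field of Puiseux series $\sum_{k\leq k_0}c_ku^{k/m}$ with complex coefficients that converge for large $u>0$. The \emph{degree} of a series is its largest exponent, and $\deg0=-\infty$. A series is \emph{real} if its coefficients are. We use the Newton polygon in the following form.

\begin{lemma}\label{newton}
Let $0\neq g\in\K[v]$, $\varphi\in\K$ and $z\in\R$. Write $g(\varphi+w)=\sum g_jw^j$ and $\delta(z)=\max_j(\deg g_j+jz)$. As $u\to\infty$, the polynomial $u^{-\delta(z)}g(\varphi+tu^z)$ in $t$ tends to a nonzero polynomial. Its roots, with multiplicities, are the limits of $(\psi-\varphi)u^{-z}$, where $\psi$ runs over the roots of $g$ with $\deg(\psi-\varphi)\leq z$. The number of these roots is the right derivative of $\delta$ at $z$.
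\end{lemma}

\begin{proof}
Split $g$ into linear factors and take the leading term of each factor $tu^z-(\psi-\varphi)$. The degree of the limit is the largest $j$ attaining the maximum $\delta(z)$, which is the right derivative.
\end{proof}

Fix an irrational number $\omega>1$. Let $x^Iy^J$ be the unique monomial of $p$ with $I+\omega J=\deg_{1,\omega}p$. We work in four \emph{charts}:
\begin{align*}
f(u,v)&=p(\pm u,v), & \theta&=\omega, & (n',n)&=(I,J) &&\text{(horizontal charts)},\\
f(u,v)&=p(v,\pm u), & \theta&=1/\omega, & (n',n)&=(J,I) &&\text{(vertical charts)}.
\end{align*}
They correspond to the four sides of the rectangle $R_\rho=\{|x|\leq\rho,\ |y|\leq\rho^\omega\}$, for large $\rho$. Since $\omega$ is irrational, every half-branch is the graph of a real series of degree less than $\theta$ in exactly one chart. It is a simple root of $f-\lambda$, where $\lambda$ is its level, because $f_v=0$ on the graph would give $f_u=0$. The half-branches are cyclically ordered along $\partial R_\rho$. By the Jordan curve theorem, \emph{the ends of two different leaves never alternate in this order}.

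Fix a chart. For $\varphi\in\K$ with $\deg\varphi<\theta$, write $f(u,\varphi+w)=\sum f_jw^j$. This substitution does not change the leading monomial for the weights $(1,\theta)$, so
\begin{equation}\label{weights}
\deg f_n=n',\qquad \deg f_j+j\theta<n'+n\theta\quad (j\neq n).
\end{equation}
By Lemma \ref{newton}, each equation $f=\lambda$ has exactly $n$ roots of degree less than $\theta$.

Suppose in addition that $\deg f_0\leq0$. Then $n\geq1$, and the number
$$
\kappa=\max_{j\geq1}\frac{\deg f_j}{j}
$$
satisfies $\kappa\geq n'/n\geq0$. There is a nonconstant polynomial $P$ such that
\begin{equation}\label{limit}
f(u,\varphi+tu^{-\kappa})\longrightarrow P(t)\qquad(u\to\infty)
\end{equation}
coefficientwise. We call $D=\{\psi\in\K:\deg(\psi-\varphi)\leq-\kappa\}$ a \emph{cluster}, and $N=\deg P$ its \emph{order}. Note that $\deg f_N=N\kappa$.

Replacing $\varphi$ by another element of $D$ only translates the variable of $P$ in \eqref{limit}, and so gives the same $\kappa$ and $D$. Hence different clusters are disjoint. From now on $\varphi$ is the \emph{centre} of $D$, that is, the element of $D$ all of whose exponents exceed $-\kappa$. The \emph{parameter} of $\psi\in D$ is $\lim(\psi-\varphi)u^\kappa$. By Lemma \ref{newton}, for each $\lambda$ the cluster contains $N$ roots of $f=\lambda$, and their parameters are the roots of $P=\lambda$. In particular, the orders of the clusters of a chart add up to $n$.

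A cluster is \emph{real} if its centre is real. Every half-branch lies in a real cluster. Two real clusters of one chart have centres whose difference has degree greater than both values of $-\kappa$. Thus all the real elements of one lie below those of the other, and the real clusters are also cyclically ordered.

Let $m$ be the least common denominator of the exponents of the centre of $D$, with $m=1$ if the centre is $0$. Write $u=s^m$ and $\varphi=\Phi(s)$. Then $\Phi$ and the $f_j$ are Laurent polynomials in $s$. If $\zeta^m=1$ (respectively $\zeta^m=-1$), then $\Phi(\zeta s)$ is the centre of a cluster of the same (respectively the opposite) chart. For that cluster $f_j(s)$ is replaced by $f_j(\zeta s)$, so $m$, $\kappa$ and $N$ are unchanged.

\begin{definition}
The \emph{twin} $D'$ of a real cluster $D$ is the real cluster obtained with $\zeta=-1$. We call $\{D,D'\}$ a \emph{pair}. Two pairs \emph{cross} if their members alternate in the cyclic order.
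\end{definition}

\begin{lemma}\label{count}
Twins are distinct. The sum of $mN$ over the horizontal pairs is at most $J$, and the sum over the vertical pairs is at most $I$.
\end{lemma}

\begin{proof}
The greatest common divisor of $m$ and the exponents of $\Phi$ is $1$. Hence the $2m$ values of $\zeta$ give $2m$ distinct clusters and, if $\Phi$ is real, only $\zeta=\pm1$ give real ones. Different pairs therefore give disjoint families of clusters. Finally, the orders in two opposite charts add up to $2n$.
\end{proof}

For a real cluster $D$ and $t\in\R$, let $r(t)$ be the number of half-branches in $D$ with parameter $t$. They all have level $P(t)$. Since non-real roots come in conjugate pairs, $r(t)$ is at most the multiplicity of $t$ as a root of $P-P(t)$, and has the same parity. So $r(t)=1$ with finitely many exceptions, and we may put
$$
\varepsilon(D)=1-\sum_{t\in\R}\big(r(t)-1\big).
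$$

\begin{lemma}\label{euler}
The sum of $\varepsilon(D)$ over the real clusters of the four charts is $2$.
\end{lemma}

\begin{proof}
We integrate with respect to the Euler characteristic with compact supports, for which $\chi(\R^k)=(-1)^k$. Fubini's theorem holds for semialgebraic maps \cite{Vi}. If $\ell(\lambda)$ is the number of leaves of level $\lambda$, then $1=\chi(\R^2)=-\int\ell\,d\chi$. Counting ends gives
$$
2\ell(\lambda)=\sum_D\ \sum_{t\in\R,\ P_D(t)=\lambda}r_D(t).
$$
Fubini's theorem for the maps $P_D$ now yields $-2=\sum_D\int r_D\,d\chi=-\sum_D\varepsilon(D)$.
\end{proof}

\begin{definition}
A real cluster is \emph{active} if $r(t)\geq2$ for some $t$, \emph{monotone} if $r\equiv1$, and \emph{quadratic} if $N=2$. The \emph{sign} of a quadratic cluster is that of the leading coefficient of $P$, and its \emph{level} is the critical value of $P$.
\end{definition}

A real cluster that is not active has $\varepsilon\geq1$, with equality exactly when it is monotone. In a monotone cluster $P$ has no local extremum, so $N$ is odd and there is exactly one half-branch of each level.

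An active quadratic cluster has $\varepsilon=0$. It contains two half-branches of its own level $\lambda$, which we call \emph{special}. If it is positive, it contains no half-branch of level less than $\lambda$, and two of each level greater than $\lambda$, one on each side of the special ones. The negative case is symmetric. The level of a quadratic cluster is the limit of the rational function $f_0-f_1^2/(4f_2)$ of $s$, so \emph{quadratic twins have the same level}.

\begin{lemma}\label{switch}
Let $C>0$. If a half-branch of level $C$ and one of level $-C$ are cyclically consecutive among the half-branches of these two levels, then they lie in the same cluster.
\end{lemma}

\begin{proof}
For large $\rho$ we have $|p|\leq C$ on the arc of $\partial R_\rho$ between them. As $|p|\to\infty$ at the corners of $R_\rho$, they are series $v_1,v_2$ of the same chart. The polynomial $f(u,v_1+\tau(v_2-v_1))$ in $\tau$ is bounded by $C$ on $[0,1]$, so its coefficients are bounded as $u\to\infty$. This means that $\deg(v_2-v_1)\leq-\kappa$, where $\kappa$ belongs to the cluster of $v_1$.
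\end{proof}

\section{Half-Reeb components}\label{sec:reeb}

In this section $p$ has a Jacobian mate $q$. We orient the leaves so that $q$ increases. Each leaf then has an \emph{initial} and a \emph{final} half-branch, and the limit of $q$ along the first is strictly less than its limit along the second. Up to a global sign, this orientation is that of the vector field $(-p_y,p_x)$. So the sign of $f_v$ decides whether $u$ increases or decreases along a leaf.

Let $v_1<v_2$ be real roots of $f=\lambda$, of any degree. We say that they \emph{bound a tongue} if $f-\lambda$ has no zero between them for large $u$, and tends to $0$ uniformly there as $u\to\infty$. This is the form in which half-Reeb components will appear; the name is borrowed from \cite{G2}. By \eqref{limit}, two consecutive half-branches of a cluster with the same parameter bound a tongue.

\begin{lemma}\label{tongue}
If two half-branches bound a tongue, then one is final and the other is initial. The limits $q_{\rm fin}$ and $q_{\rm in}$ of $q$ along them are finite, and $q_{\rm fin}\leq q_{\rm in}$.
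\end{lemma}

\begin{proof}
Say $f>\lambda$ between them. Then $f_v>0$ on $v_1$ and $f_v<0$ on $v_2$, which proves the first assertion. Rename them $v_{\rm fin}$ and $v_{\rm in}$.

Fix a large $u_0$, and let $\Omega=\{u\geq u_0,\ v_1\leq v\leq v_2\}$. For small $\epsilon>0$, the set $\Omega\cap\{f=\lambda+\epsilon\}$ is compact. It meets $\partial\Omega$ in exactly two points, one near each end of the segment $u=u_0$. A leaf enters $\Omega$ at the point near $v_{\rm fin}$, and it has to leave at the other one. Letting $\epsilon\to0$ and writing $q$ in the chart, we obtain
$$
q\big(u_0,v_{\rm fin}(u_0)\big)\leq q\big(u_0,v_{\rm in}(u_0)\big).
$$
The left side increases with $u_0$ and the right side decreases. The lemma follows.
\end{proof}

\begin{lemma}\label{twins}
Let $U,V$ be real convergent Laurent series in $1/s$, with $V>0$ for large $|s|$, and let $f$ be the polynomial of a chart. Suppose that the curves $(u,v)=(s^m,U\pm\sqrt V)$ lie in a level set of $f$ and bound a tongue both as $s\to+\infty$ and as $s\to-\infty$. Then the two tongues have the same $q_{\rm fin}$ and the same $q_{\rm in}$, and no leaf has both ends among these four half-branches.

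In particular, this holds for the four special half-branches of a pair of active quadratic clusters.
\end{lemma}

\begin{proof}
Along these curves $q=Q_0\pm Q_1\sqrt V$, where $Q_0,Q_1$ are Laurent series in $1/s$. By Lemma \ref{tongue}, the Laurent series $Q_0$ and $Q_1^2V$ have finite limits as $s\to+\infty$, and therefore the same limits as $s\to-\infty$. So the two tongues give the same two limits of $q$, and Lemma \ref{tongue} says which is which. A leaf with both ends among the four half-branches would give $q_{\rm in}<q_{\rm fin}$.

For the last assertion, consider the two roots of $f=\lambda$ in a quadratic cluster. They are permuted by complex conjugation and by the substitutions of fractional powers that fix $s$, as these preserve the cluster. Their sum and product are thus real Laurent series in $1/s$, and the roots have the form $U\pm\sqrt V$. Changing $s$ to $-s$ gives the roots in the twin.
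\end{proof}

The next lemma is a variant of the obstruction in \cite{G2}.

\begin{lemma}\label{line}
Let $D$ be a real cluster with $m=1$. Suppose that $\kappa=0$, or $\kappa=1/l$ for a positive integer $l$, or $(\kappa,N)=(2/3,3)$. Then $D$ is not active.
\end{lemma}

\begin{proof}
Since $\kappa\leq1$, the centre $\varphi$ is a polynomial. So $g(u,w)=f(u,\varphi(u)+w)$ is obtained from $p$ by a polynomial change of coordinates, and its monomials $g_{ij}u^iw^j$ satisfy $i\leq\kappa j$. If $\kappa=0$, then $g=P(w)$, so $P$ has no real critical point and $D$ is not active.

Let $\kappa>0$. Then $g(u,0)$ is a constant $\lambda$, and the line $w=0$ is a leaf. Its ends lie in $D$ and $D'$ and have parameter $0$. On this line $q$ is a nonconstant polynomial, hence unbounded at both ends. By Lemma \ref{tongue},
\begin{equation}\label{rzero}
r_D(0)=r_{D'}(0)=1.
\end{equation}
If $(\kappa,N)=(2/3,3)$, then $P=\lambda+g_{23}t^3$, so $r_D\equiv1$.

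Finally, we show that $\kappa=1/l$ cannot occur. The polynomial $g_w(u,0)$ has degree at most $1$ and no real zero, so it is the constant $g_{01}\neq0$. As $P$ is not constant, there is a least $\nu\geq1$ with $g_{\nu,l\nu}\neq0$, and $l\nu\geq2$. Put $\eta=\nu/(l\nu-1)>\kappa$. For the monomials of $g-\lambda$, consider the number $i-(j-1)\eta$.
\begin{itemize}
\item If $i=0$, it is negative unless $j=1$.
\item If $0<i<\nu$, then $j\geq li+1$, and it is negative.
\item If $i\geq\nu$, then $j\geq li$, and it is at most $(\nu-i)/(l\nu-1)$. It vanishes only for $(i,j)=(\nu,l\nu)$.
\end{itemize}
Hence, for $\sigma=\pm1$ and $w=\tau u^{-\eta}$,
$$
\frac{g(\sigma u,w)-\lambda}{w}\longrightarrow g_{01}+g_{\nu,l\nu}\,\sigma^\nu\tau^{l\nu-1}.
$$
One of $\nu$ and $l\nu-1$ is odd, so for a suitable $\sigma$ the limit changes sign at a real $\tau\neq0$. This gives a second half-branch with parameter $0$ in $D$ or $D'$, contrary to \eqref{rzero}.
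\end{proof}

\section{Quadratic clusters}\label{sec:quadratic}

Throughout this section we assume that \emph{$p$ has a Jacobian mate and a disconnected level set, and that every active cluster is quadratic}.

\begin{proposition}\label{structure}
Under these assumptions the following hold.
\begin{enumerate}
\item\label{s1} There is one pair $\{M,M'\}$ of monotone clusters. All other real clusters are active, and there is at least one active pair.
\item\label{s2} The positive clusters lie on one of the two arcs of the cyclic order between $M$ and $M'$, and the negative clusters lie on the other.
\item\label{s3} Let $\lambda_{\min}$ and $\lambda_{\max}$ be the least and the greatest level of an active pair. Some negative cluster has level greater than $\lambda_{\min}$, and some positive cluster has level less than $\lambda_{\max}$. In particular, there are at least two active pairs.
\end{enumerate}
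\end{proposition}

\begin{proof}
Let $C$ exceed the absolute values of the levels of all quadratic clusters. A positive cluster has half-branches of level $C$ and none of level $-C$, and the reverse holds for a negative one.

Active clusters have $\varepsilon=0$. By Lemma \ref{euler}, the remaining real clusters are either a single one with $\varepsilon=2$, or two monotone ones. In the first case the twin of that cluster is active, so all real clusters are quadratic. By Lemma \ref{switch} they all have the same sign, say positive. Let $\lambda$ be the least of their levels. There are no half-branches of lower level, so $p\geq\lambda$. Every pair has an active member, so $p$ attains the value $\lambda$. This is impossible for a submersion.

Hence there are two monotone clusters. They are twins, being the only real clusters of odd order. If there were no active cluster, every level set would have two half-branches and would be connected. This proves \eqref{s1}. Now run through the half-branches of levels $\pm C$ in cyclic order. By Lemma \ref{switch}, the level changes exactly inside $M$ and inside $M'$. This proves \eqref{s2}.

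Let $\lambda$ be the level of an active pair. \emph{We claim that some active cluster of another level contains half-branches of level $\lambda$.} Otherwise all half-branches of level $\lambda$ are special, except for one in $M$ and one in $M'$. Half of all these half-branches are final, and so are half of the special ones. Thus only one of the two exceptions is final. Among the active pairs of level $\lambda$, choose one with the largest $q_{\rm in}$. Two leaves start at its special half-branches. The final limit of $q$ on each of them exceeds this $q_{\rm in}$, and hence exceeds $q_{\rm fin}$ for every pair of level $\lambda$. So both leaves end in $M$ or $M'$, a contradiction. The claim, applied to $\lambda_{\min}$ and $\lambda_{\max}$, gives \eqref{s3}.
\end{proof}

\begin{proposition}\label{planar}
Suppose that there are exactly two active pairs, $\{A,A'\}$ of level $\lambda$ and $\{B,B'\}$ of level $\mu\leq\lambda$. Then $\mu<\lambda$, and the two pairs do not cross.

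If moreover $A,B$ are positive and $A',B'$ are negative, then $A'$ and $B'$ are adjacent, and the special half-branch of $A'$ that is farther from $B'$ is joined by a leaf to a half-branch in $B$.
\end{proposition}

\begin{proof}
By Proposition \ref{structure}\eqref{s3}, we have $\mu<\lambda$, and we may assume that $A'$ is negative and $B$ is positive. By Lemma \ref{twins}, no leaf joins two special half-branches. There are four cases.

\emph{Case 1: $A$ is negative and $B'$ is positive.} The pairs do not cross, by Proposition \ref{structure}\eqref{s2}.

\emph{Case 2: $A$ and $B'$ are negative.} Suppose that the pairs cross. Up to renaming, the cyclic order is $M,B,M',A,B',A'$. The half-branches of level $\lambda$ are, in order,
$$
\gamma_0\in M,\quad \gamma_1,\gamma_2\in B,\quad \gamma_3\in M',\quad \alpha_1,\alpha_2\in A,\quad \alpha_3,\alpha_4\in A'.
$$
Each leaf of this level joins a $\gamma_i$ to an $\alpha_j$. Since ends do not alternate, $\gamma_2$ is joined to $\alpha_2$ and $\gamma_1$ to $\alpha_3$. The region between these two leaves contains exactly six half-branches of level $\mu$: the four special ones, one in $A$ and one in $A'$. These six are joined among themselves, so some leaf joins two special ones, a contradiction.

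\emph{Case 3: $A$ and $B'$ are positive.} This is Case 2 for $-p$.

\emph{Case 4: $A$ is positive and $B'$ is negative.} Choosing the direction and the names of $M,M'$ suitably, the cyclic order is $M,A,B,M'$, followed by $A'$ and $B'$ in some order. The half-branches of level $\lambda$ are, in order,
$$
\gamma_0\in M,\quad \alpha_1,\alpha_2\in A,\quad \gamma_1,\gamma_2\in B,\quad \gamma_3\in M',\quad \alpha_3,\alpha_4\in A'.
$$
The level $\mu$ also has eight half-branches, four of them special. So every leaf of level $\lambda$ or $\mu$ has exactly one special end.

Consider the leaf of $\gamma_2$. It has an even number of half-branches of level $\lambda$ on each side, so its other end is $\alpha_1$ or $\alpha_4$. The only half-branches of level $\mu$ between $\alpha_1$ and $\gamma_2$ are the two special ones of $B$, which cannot be joined to each other. Hence $\gamma_2$ is joined to $\alpha_4$.

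If $A'$ came before $B'$, there would be exactly two half-branches of level $\mu$ between $\gamma_2$ and $\alpha_4$, one in $M'$ and one in $A'$. They would be joined to each other, although neither is special. Therefore the order is $M,A,B,M',B',A'$. The pairs do not cross, and $\alpha_4$ is the special half-branch of $A'$ farther from $B'$.
\end{proof}

\section{The proof of Theorem \ref{leading}}\label{sec:leading}

Since $F$ is not injective, $p$ has a disconnected level set. Assume that $p_+$ is not divisible by the cube of a real linear form, and let $d=\deg p$. After a linear change of coordinates, $y^d$ is a monomial of $p$. Then $(I,J)=(0,d)$ for every irrational $\omega>1$, and all clusters are horizontal.

The roots of $p=\lambda$ have the form $y=cx+o(x)$, where $c$ runs over the roots of $p_+(1,c)$, with multiplicities. As $\kappa\geq0$, all elements of a cluster have the same slope $c$, which is real if the cluster is. Hence real clusters have order at most $2$, and Section \ref{sec:quadratic} applies.

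A quadratic cluster contains both roots whose slope is a given double root $c$ of $p_+(1,c)$. It is thus the only cluster with that slope in its chart, and so $m=1$. Its twin has the same slope and lies in the opposite chart. Consequently different active pairs have different slopes, and any two of them cross. By Propositions \ref{structure} and \ref{planar}, there are at least three active pairs. They give three double real linear factors of $p_+$.

For a quadratic cluster of slope $c$ we have
$$
f_2\sim\tfrac12\,\frac{\partial^2p_+}{\partial y^2}(1,c)\,x^{d-2}.
$$
If $d$ were even, twins would have the same sign. By Proposition \ref{structure}\eqref{s3} there would be a positive pair and a negative pair, and by Proposition \ref{structure}\eqref{s2} they would not cross. Hence $d$ is odd. \qed

\section{Proof of Theorem \ref{main}}\label{sec:main}

We first set aside the case treated by Braun, Fernandes and Meza-Sarmiento. A proof is in the Appendix.

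\begin{lemma}\label{quadraticlike}
If $p$ has a Jacobian mate and $\deg_yp\leq2$, then every level set of $p$ is connected.
\end{lemma}

Suppose that Theorem \ref{main} fails. Exchanging the variables if necessary and rescaling the weights, we obtain a polynomial $p$ with a Jacobian mate and a disconnected level set, such that $\deg_{1,\omega}p<4+3\omega$ for some $\omega\geq1$. By Lemma \ref{quadraticlike}, $\deg_yp\geq3$.

The function $\deg_{1,\omega}p-3\omega$ of $\omega$ is continuous, and it decreases as long as the leading monomials have degree at most $2$ in $y$. Increasing $\omega$, we may therefore assume that $\omega>1$ is irrational and that
\begin{equation}\label{H}
I+\omega J<4+3\omega,\qquad J\geq3.
\end{equation}
Among all such $p$ and $\omega$, we choose those with $I+J$ minimal. From $I+(J-3)\omega<4$ we get
$$
I+J\leq6,\qquad I\leq3.
$$

\subsection{Every active cluster is quadratic}\label{sub1}
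Suppose that $D$ is active and $N\geq3$. By Lemma \ref{count}, $mN\leq6$.

Let $m=1$. Then $k=N\kappa=\deg f_N$ is a nonnegative integer. If $D$ is horizontal, \eqref{weights} and \eqref{H} give $k+(N-3)\omega<4$, so $k+N\leq6$. If $D$ is vertical, then $N=I=J=3$, and $k=3$ by \eqref{weights}. In both cases $N\geq3$ and $k+N\leq6$. So either $\kappa\in\{0,1,\frac12,\frac13,\frac14,\frac15\}$ or $(\kappa,N)=(\frac23,3)$. This contradicts Lemma \ref{line}.

Let $m=2$. Then $N=3$, the cluster is horizontal, $(I,J)=(0,6)$ and $\omega<4/3$. As a polynomial in $y$, $p$ has degree $6$ and constant leading coefficient, and its six roots lie in $D\cup D'$. The exponents of the centres are multiples of $1/2$ not exceeding $1$, and $\kappa\geq0$. So all the roots have the form $cx+O(|x|^{1/2})$, with the same real $c$. Therefore the monomials $x^iy^j$ of $p(x,y+cx)$ satisfy $2i+j\leq6$. After exchanging the variables, this polynomial either has degree at most $2$ in $y$, or satisfies \eqref{H} with $(I,J)=(0,3)$ for large $\omega$. The first possibility contradicts Lemma \ref{quadraticlike}, and the second contradicts minimality.

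\subsection{Reduction to the leading monomial $xy^4$}\label{sub2}
Now Section \ref{sec:quadratic} applies. There are a monotone pair and at least two active pairs. Since $I+J\leq6$, Lemma \ref{count} shows that there are exactly two active pairs, $\{A,A'\}$ and $\{B,B'\}$, both with $m=1$. By Proposition \ref{planar} they do not cross.

Each of these pairs occupies two opposite charts, so a horizontal one would cross a vertical one. They are not both vertical, because $I\leq3$. Hence both are horizontal, and $J\geq4$. Their centres are Laurent polynomials $\varphi_A(x)$ and $\varphi_B(x)$, each serving for both $x\to+\infty$ and $x\to-\infty$. As the pairs do not cross, the integer
$$
e=\deg(\varphi_A-\varphi_B)<\omega
$$
is even.

Apply Lemma \ref{newton} to $f$ and the centre of $A$. The integer $\deg f_2=2\kappa$ is at least $3$, by Lemma \ref{line}. The two active clusters of this chart contain four roots of $f$, and all four differ from $\varphi_A$ by series of degree at most $e$. So $\delta$ has slope at least $4$ on $[e,\omega]$, and
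$$
3+2e\leq\delta(e)\leq\delta(\omega)-4(\omega-e)<4-\omega+4e.
$$
Thus $2e>\omega-1>0$, and so $2\leq e<\omega$. Now \eqref{H} forces $J=4$ and $I\leq1$. By Lemma \ref{count} the monotone pair is vertical and $I=1$. Then \eqref{H} gives $\omega<3$. We conclude that
$$
(I,J)=(1,4),\qquad 2<\omega<3,\qquad e=2.
$$

\subsection{The leading monomial $xy^4$}
Here $\deg_yp=4$, the coefficient of $y^4$ has degree $1$, and that of $y^3$ has degree at most $3$. We rescale $p$, translate $x$, add to $y$ a polynomial in $x$ of degree at most $2$, and change the sign of $y$ if necessary. This brings $p$ to the form
$$
p=xy^4+2hy^3+p_2(x)y^2+p_1(x)y+p_0(x),\qquad h\in\R,\quad h\geq0.
$$
These changes preserve the leading monomial, so Subsections \ref{sub1} and \ref{sub2} apply to the new polynomial.

The factorization of $p$ into linear factors in $y$ shows that each active cluster has the sign of $x(\varphi_A-\varphi_B)^2$. So the clusters $A,B$ at $x\to+\infty$ are positive, and the clusters $A',B'$ at $x\to-\infty$ are negative. We name them so that the level $\lambda$ of $A$ exceeds the level $\mu$ of $B$.

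\emph{We claim that $h>0$, that $hp_2=xp_1$, and that $A'$ lies above $B'$.} Let $x\to-\infty$. Differentiating \eqref{limit} in $t$ and using Lemma \ref{newton}, we find that $p_y$ has exactly one root $\psi_1$ in $A'$ and one root $\psi_2$ in $B'$. They are real, and $p(x,\psi_1)\to\lambda$, $p(x,\psi_2)\to\mu$. Let $\psi_3$ be the third root of $p_y$, and put
$$
S=\frac{\psi_1-\psi_2}{2},\qquad E=\psi_3-\frac{\psi_1+\psi_2}{2}.
$$
Since $e=2$, we have $S\sim cx^2$ with $c\neq0$. Integrating $p_y$ from $\psi_2$ to $\psi_1$ gives
$$
4x\int_{-S}^{S}(Y^2-S^2)(Y-E)\,dY=\frac{16}{3}\,xS^3E\longrightarrow\lambda-\mu.
$$
In particular $E\to0$. The mean of the three roots is $y_0=-h/(2x)=(\psi_1+\psi_2)/2+E/3$. Hence $\psi_1\sim cx^2$, and
$$
p_y(x,y_0)=4x\Big(\frac{E^2}{9}-S^2\Big)\Big(-\frac{2E}{3}\Big)\sim\frac83\,xS^2E\sim\frac{\lambda-\mu}{2cx^2}.
$$
On the other hand, direct substitution gives
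$$
p_y(x,y_0)=\frac{h^3}{x^2}+\frac{xp_1-hp_2}{x}.
$$
So the polynomial $xp_1-hp_2$ is zero, and $2ch^3=\lambda-\mu>0$. Thus $h>0$ and $c>0$, which proves the claim.

We can now write
$$
p_y=(2xy+h)\Big(G+\frac{p_1(x)}{h}\Big),\qquad G=\frac{4xy^3+6hy^2}{2xy+h}.
$$
Fix any $x<0$, and consider the half-line $y>y_0(x)>0$. On it $2xy+h<0$ and
$$
G_y=\frac{4y\,(4x^2y^2+6hxy+3h^2)}{(2xy+h)^2}>0,
$$
and $G$ runs from $-\infty$ to $+\infty$. Hence $p_y$ has exactly one zero $y_1(x)$ on this half-line, and this zero is simple. The function $p(x,\cdot)$ increases up to $y_1(x)$ and then decreases to $-\infty$.

The function $y_1$ is analytic on $(-\infty,0)$. The maximum $p(x,y_1(x))$ has derivative $p_x(x,y_1(x))$, which never vanishes because $p$ is a submersion. Near $-\infty$ we have $y_1=\psi_1$, so the maximum tends to $\lambda$. It exceeds $\lambda$ there, because the half-line meets both special half-branches of $A'$. Being monotone, it exceeds $\lambda$ for every $x<0$.

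It follows that for each $x<0$ there is a unique $y_2(x)>y_1(x)$ with $p(x,y_2(x))=\lambda$. The function $y_2$ is analytic, and $y_2>y_0\to+\infty$ as $x\to0^-$. Its graph is therefore an entire leaf, contained in $\{x<0\}$. One of its ends is the upper special half-branch of $A'$, which is the one farther from $B'$. By Proposition \ref{planar} the other end lies in $B$, where $x\to+\infty$. This contradiction proves Theorem \ref{main}. \qed

\begin{proof}[Proof of Corollary \ref{polygon}]
If $\Delta$ contains $(4,3)$ or $(3,4)$, then it contains the exponents of \eqref{p7}, possibly with the variables exchanged, and the conjecture fails.

Suppose that $\Delta$ contains neither point, and let $\Sigma$ be the segment joining them. We first show that $\Delta\cap\Sigma=\emptyset$. If $z\in\Delta\cap\Sigma$, then some vertex $(i,j)$ of $\Delta$ has $i+j\geq7$, and by symmetry we may assume $i\geq4$. As $(4,3)\notin\Delta$, we have $j<3$. The segment from $z$ to $(i,j)$ then contains a point $(i',3)$ with $i'\geq4$, so $(4,3)\in\Delta$, a contradiction.

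Thus the closed convex set $\Delta-[0,\infty)^2$ misses $\Sigma$. A strictly separating linear form gives $a,b\geq0$ with
$$
\max_{(i,j)\in\Delta}(ai+bj)<\min\{4a+3b,\ 3a+4b\}.
$$
After a small perturbation $a,b>0$, and Theorem \ref{main} applies.
\end{proof}

\appendix

\section{Proof of Lemma \ref{quadraticlike}}

Write $p=p_2(x)y^2+p_1(x)y+p_0(x)$.

\emph{We claim that if $p_2(x_0)=p_1(x_0)=0$, then $p$ does not take the value $p_0(x_0)$ for small $x-x_0\neq0$.} Take $x_0=0$ and write $p=p_0(0)+xg$. The polynomial $g(0,y)=p_x(0,y)$ has no real zero. If it has the same degree in $y$ as $g$, the claim follows from the continuity of roots. Otherwise it is a nonzero constant, and the roots $y_i(x)$ of $g$ tend to infinity as $x\to0$.

If the claim fails, these roots are all real on one side of $0$. Changing the signs of the variables, we may assume that this side is $x>0$ and that a root $y_1$ of least modulus tends to $+\infty$. For $0<y<y_1(x)$, the formula $g=g(x,0)\prod(1-y/y_i)$ gives $0<|g|\leq2|g(x,0)|$. So the graph of $y_1$ and the upper end of the leaf $x=0$ bound a tongue. By Lemma \ref{tongue}, the nonconstant polynomial $q(0,y)$ is bounded as $y\to+\infty$. This contradiction proves the claim.

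If $p_2\equiv0$, the claim shows that $p_1$ is identically zero or has no real zero. Each level set is then a line or a graph.

Let $p_2\not\equiv0$, and put $R=p_0-p_1^2/(4p_2)$. Where $p_2\neq0$, the level set $p=\lambda$ is given by
$$
p_2\Big(y+\frac{p_1}{2p_2}\Big)^2=\lambda-R,
$$
and $R'\neq0$ because $p$ is a submersion. Let $x_0$ be a real zero of $p_2$. If $p_1(x_0)\neq0$, then $\sign(p_2)R\to-\infty$ as $x\to x_0$. If $p_1(x_0)=0$, the claim shows that $p_2$ changes sign at $x_0$, as $p_0-p_0(x_0)$ does, and that
$$
0<\sign(p_2)\big(R-p_0(x_0)\big)\leq|p_0(x)-p_0(x_0)|\longrightarrow0.
$$
In both cases $p_2R'$ has the sign of $x-x_0$ near $x_0$. Since $p_2R'$ cannot vanish between consecutive zeros of $p_2$, there is at most one such $x_0$.

Suppose first that there is no $x_0$, or that $p_1(x_0)=0$. Then $R$ is a continuous and strictly monotone rational function on $\R$, hence a bijection of $\R$. If $x_0$ exists, the level set $p=R(x_0)$ is the line $x=x_0$. Every other level set consists of two graphs over an interval, which meet over its endpoint $R^{-1}(\lambda)$. So all level sets are connected.

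Suppose now that $p_1(x_0)\neq0$. On each side of $x_0$, the function $\sign(p_2)R$ increases from $-\infty$ as $x$ moves away from $x_0$. If $|R|\to\infty$ as $|x|\to\infty$, each level set has one arc on each side of the line $x=x_0$. Both arcs tend to its unique point on that line, so it is connected.

Otherwise $R$ has the same finite limit $\lambda$ at $\pm\infty$. Then the polynomial $W=p_1^2-4p_2(p_0-\lambda)=4p_2(\lambda-R)$ is positive on $\R$. The two roots $(-p_1\pm\sqrt W)/(2p_2)$ of $p=\lambda$ bound a tongue both as $x\to+\infty$ and as $x\to-\infty$, since $|p-\lambda|\leq|R-\lambda|$ between them. One of these roots is continuous at $x_0$. Its graph is a leaf with an end on each of the two tongues, contrary to Lemma \ref{twins}. \qed

\begin{thebibliography}{99}

\bibitem{BFGO} F. Braun, F. Fernandes, J. Gwo\'zdziewicz and B. Or\'efice-Okamoto, \emph{A sharp degree bound in the real Jacobian conjecture}, arXiv:2605.12302 (2026).

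\bibitem{BFO} F. Braun, F. Fernandes and B. Or\'efice-Okamoto, \emph{Injectivity of polynomial maps and foliations in the real plane}, Nonlinear Anal. (2025).

\bibitem{BO} F. Braun and B. Or\'efice-Okamoto, \emph{On polynomial submersions of degree $4$ and the real Jacobian conjecture in $\R^2$}, J. Math. Anal. Appl. \textbf{443} (2016), 688--706; arXiv:1406.7683.

\bibitem{BS} F. Braun and J. R. dos Santos Filho, \emph{The real Jacobian conjecture on $\R^2$ is true when one of the components has degree $3$}, Discrete Contin. Dyn. Syst. \textbf{26} (2010), 75--87.

\bibitem{CGM} A. Cima, A. Gasull and F. Ma\~nosas, \emph{Injectivity of polynomial local homeomorphisms of $\R^n$}, Nonlinear Anal. \textbf{26} (1996), 877--885.

\bibitem{G1} J. Gwo\'zdziewicz, \emph{The real Jacobian conjecture for polynomials of degree $3$}, Ann. Polon. Math. \textbf{76} (2001), 121--125.

\bibitem{G2} J. Gwo\'zdziewicz, \emph{Real Jacobian mates}, arXiv:1505.04967 (2015).

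\bibitem{Ko} T. Kowalczyk, \emph{A note on the real Jacobian conjecture in degree $7$}, arXiv:2608.12294 (2026).

\bibitem{Ch} Nguyen Van Chau, \emph{Non-zero constant Jacobian polynomial maps of $\mathbb{C}^2$}, Ann. Polon. Math. \textbf{71} (1999), 287--310.

\bibitem{Pi} S. Pinchuk, \emph{A counterexample to the strong real Jacobian conjecture}, Math. Z. \textbf{217} (1994), 1--4.

\bibitem{Se} M. S\c{e}kalski, \emph{The degree at infinity of the gradient of a polynomial in two real variables}, Ann. Polon. Math. \textbf{87} (2005), 229--235.

\bibitem{Vi} O. Ya. Viro, \emph{Some integral calculus based on Euler characteristic}, in: Topology and Geometry, Rohlin Seminar, Lecture Notes in Math. \textbf{1346}, Springer, 1988, 127--138.

\end{thebibliography}

\end{document}
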